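# Uniform bounds in Pillai's problem for polynomial values

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f\in\mathbb Z[X]$ be nonconstant. Call $k\ge2$ *good* for $f$ if, for some $n\ge0$, none of $f(n+1),\dots,f(n+k)$ is coprime to all the others. There are then infinitely many such $n$, by periodicity modulo the shared primes. Let $g_f$ be the least good integer, and let $G_f$ be the least integer such that every $k\ge G_f$ is good.

### Previous results

Pillai and Brauer showed that $g_X=G_X=17$. For linear $f$, Evans [4] proved that $G_f$ exists, and Hajdu and Saradha [8] bounded it in terms of the leading coefficient. Harrington and Jones [9] determined $g_f$ for monic quadratics and conjectured that $g_f\le35$ for all quadratics.

Sanna and Szikszai [14] proved that $G_f$ exists for quadratic and cubic $f$, and asked for a good upper bound. They noted that the Harrington–Jones conjecture fails for squares of linear polynomials, and left the irreducible case open.

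Ford, Konyagin, Maynard, Pomerance and Tao [7] then proved that $G_f$ exists for every $f$. Their argument, with the longer sieved gaps of Ford and Gabdullin [5], gives blocks in which each term shares a prime with $\gg(\log k)^{1/835}$ others. Radomskii [13] has found longer strings of composite values, but his construction uses primes that each divide only one term of the string.

The thresholds in [14] and [7] depend on the whole polynomial. I know of no earlier bound for $G_f$ that is uniform even over monic quadratics.

### New results

Let $d$ be the degree of $f$ and $a$ its leading coefficient. Put
$$w=\omega(a)+3,$$
where $\omega$ counts distinct prime factors.

**Theorem 1.**

(a) *There is an absolute constant $C$ such that $G_f\le w^{C\log\log w}$ whenever $d\le3$. In particular, $G_f$ is absolutely bounded for monic quadratics and cubics.*

(b) *In every degree, $g_f$ is bounded in terms of $d$ and $w$ only.*

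The next theorem uses the quasi-Riemann hypothesis for Dedekind zeta functions, due to Cureton and Thorner [3, Theorem 1.1], who build on [11]:

**(Z)** *There is $\delta>0$ such that $\zeta_K(s)\ne0$ for every number field $K$ and all $s$ with $\Re s>1-\delta$.*

Since [3] is a recent preprint, which I use as a black box, its consequences are stated separately. A reader may regard Theorem 2 as conditional on (Z). Theorems 1, 3 and 4 do not use (Z).

**Theorem 2** (using (Z)).

(a) *If $f$ has an irrational root, then $G_f\le w^{C(d)}$.*

(b) *If $f$ is an irreducible quadratic or cubic, then $G_f\ll_\varepsilon w^{1+\varepsilon}$ for every $\varepsilon>0$.*

If $f$ has a rational root, Theorem 1(a) applies to a linear factor. Thus $G_f$ is always bounded in terms of $d$ and $w$.

The exponent $1$ in Theorem 2(b) is optimal, by part (a) of the next result.

**Theorem 3.**

(a) *For all $d,M\ge2$ there is a primitive irreducible $f$ of degree $d$ with $w\ll_d M$ and $g_f>M$. In particular, the Harrington–Jones conjecture is false for irreducible quadratics.*

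(b) *For each fixed $a$, every quadratic with leading coefficient $a$ and discriminant outside a finite set has $G_f\le6$.*

Finally, we replace $(\log k)^{1/835}$ by $\log k$.

**Theorem 4.** *If $f$ has at least two distinct complex roots, there is $c_f>0$ with the following property. For every large $k$ there are infinitely many $n\ge 0$ such that each of $f(n+1),\dots,f(n+k)$ has a common prime factor with at least $c_f\log k$ of the others.*

The constants are not computed here.

The idea of using prime factors of a polynomial whose roots are differences of roots of $f$ comes from [14], where it was limited to $d\le3$. We remove that limit by taking a difference of maximal modulus, a convexity device familiar from work on relations between conjugates, such as [15]. Section 6 combines a random sieve with a hypergraph matching theorem, in the spirit of [6]. Section 7 adapts the Erdős–Rankin construction.

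## 2. Linking primes

An integer that is good for a factor of $f$ is good for $f$, and passing to a factor does not increase $w$. So we assume $f$ irreducible unless stated otherwise. Implied constants may depend on $d$.

Call the elements of $[k]=\{1,\dots,k\}$ *positions*. A prime $p$ *hits* $i$ if $p\mid f(n+i)$. A position is *covered* if some prime hits both it and another position. By the Chinese remainder theorem, we may choose $n$ independently modulo different primes.

Let $\mathcal P$ be the set of primes modulo which $f$ has a root. Say that $p$ *links* $r$ if $f(u)\equiv f(u+r)\equiv0\pmod p$ for some integer $u$. We cover positions in two ways.

* A prime $p\in\mathcal P$ with $p\le k/2$ can cover any prescribed residue class modulo $p$.
* A prime linking $r\ge 1$ can cover any prescribed pair $\{i,i+r\}\subset[k]$. If $r\le k/2$, every position lies in such a pair.

For the rest of this section let $d\ge2$. Choose complex roots $\alpha,\alpha'$ of $f$ with $|\alpha-\alpha'|$ maximal, and put $\theta=\alpha-\alpha'$ and $K=\mathbb Q(\theta)$. Let
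$$F(X)=b\prod_{j=1}^D(X-\theta_j),\qquad b>0,$$
be the primitive squarefree integer polynomial whose roots are the conjugates of $\theta$ and of $-\theta$. It has $\kappa\in\{1,2\}$ irreducible factors, each defining the field $K$. For each $p$, fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, with valuation normalised by $v_p(p)=1$.

**Lemma 5.**

(i) *Each $\theta_j$ is uniquely a difference of two roots of $f$, and both roots lie in $\mathbb Q(\theta_j)$. Hence $2\kappa\le D\le d(d-1)$.*

(ii) *If $p\nmid a$, then all $\theta_j$ are $p$-integral and $p\nmid b$. If also $\theta_j\in\mathbb Q_p$, then $p\in\mathcal P$ and $p$ links every $r\equiv\theta_j\pmod p$.*

(iii) *For $i\ne j$, no line defined over $\mathbb Q$ contains both $(\theta_i,\theta_j)$ and a point of $[k]^2$.*

*Proof.* (i) Suppose $\theta=\gamma-\gamma'$ with $\gamma,\gamma'$ roots of $f$. Then
$$2\theta=(\alpha-\gamma')+(\gamma-\alpha').$$
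Both summands have modulus at most $|\theta|$, so both equal $\theta$. Thus $\gamma=\alpha$ and $\gamma'=\alpha'$. Consequently every automorphism fixing $\theta$ fixes $\alpha$ and $\alpha'$. Conjugation and change of sign give the claim for all $\theta_j$.

(ii) The roots of $f$ are $p$-integral, so the $\theta_j$ are too, and $p\nmid b$ because $F$ is primitive. If $\theta_j\in\mathbb Q_p$, the two roots in (i) lie in $\mathbb Z_p$.

(iii) Suppose $A\theta_i+B\theta_j=C$ with $A,B,C\in\mathbb Q$. Taking traces from the splitting field gives $C=0$. Taking norms then gives $|A|=|B|$. Since $\theta_i\ne\theta_j$, the line is $X+Y=0$. ∎

Let $\rho(p)$ be the number of roots of $F$ in $\mathbb F_p$, counted with multiplicity. By Hensel's lemma and (ii),
$$p\nmid a\operatorname{disc}F\ \text{ and }\ \rho(p)>0\quad\Longrightarrow\quad p\in\mathcal P.\tag{1}$$
Define
$$L=\log\Big(b\prod_j(k+|\theta_j|)\Big),\qquad \beta=1-\frac1L\sum_{p\le k}\frac{\rho(p)\log p}{p}.$$
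Then $L\ge D\log k$, $\log|\operatorname{disc}F|\ll L$, and $1\le|F(r)|\le e^L$ for $r\in[k]$.

Call $p$ *large* if $p>2k$ and $p\nmid a$. For $r\in[k]$ define the *mass*
$$m(p,r)=\frac{v_p(F(r))\log p}{L}$$
if $p$ is large and links $r$, and put $m(p,r)=0$ otherwise. Thus $\sum_p m(p,r)\le1$. Call $R\subset[k]$ *linked* if its elements can be assigned distinct large primes linking them.

**Lemma 6.** *For every interval $J\subset[k]$,*
$$\sum_{r\in J}\sum_p m(p,r)\ge\beta|J|-O(k/\log k+w).\tag{2}$$
*There is a linked set $R\subset[1,k/2]$ with*
$$|R|\ge\frac{\beta k}{2D}-O(k/\log k+w).\tag{3}$$

*Proof.* We use Chebyshev's method, with Erdős's device of deleting the terms of highest valuation. Gauss's lemma gives
$$v_p(F(r))=\sum_j\max\{0,v_p(r-\theta_j)\},$$
and only $\rho(p)$ indices $j$ can contribute as $r$ ranges over $\mathbb Z$.

For each $j$ and each prime $p$ that is not large, delete from $J$ an element $r_{p,j}$ maximising $v_p(r-\theta_j)$ on $J$. Also delete every $r$ with $|r-\theta_j|<1$ for some $j$. The remaining set $J'$ satisfies $|J\setminus J'|\ll k/\log k+w$.

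For $r\in J'$ we have $v_p(r-\theta_j)\le v_p(r-r_{p,j})$. The sum of the right side over $J'$ is at most $|J|/(p-1)$, and is zero if $p>k$. So the primes that are not large contribute at most $(1-\beta)L|J|+O(k)$ to $\sum_{r\in J'}\log|F(r)|$.

For each $j$, the $s$-th smallest of the distances $|r-\theta_j|$, $r\in J'$, is at least $s/3$. Hence
$$\sum_{r\in J'}\log\frac{k+|\theta_j|}{|r-\theta_j|}\le\sum_{s\le k}\log\Big(1+\frac{6k}s\Big)\ll k,$$
and so $\sum_{r\in J'}\log|F(r)|\ge|J'|L-O(k)$.

Now suppose that $p$ is large, $v_p(r-\theta_j)>0$, and $p$ does not link $r$. By Lemma 5(ii), $\theta_j$ has a conjugate $\theta_i\ne\theta_j$ over $\mathbb Q_p$. Then
$$v_p(r-\theta_j)=v_p(r-\theta_i)\le v_p(\theta_i-\theta_j).$$
For given $p$ and $j$ this occurs for at most one $r\in[k]$. All such terms therefore contribute at most $\log|\operatorname{disc}F|\ll L$. Combining these estimates and dividing by $L$ proves (2).

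By (2), at least $\beta k/2-O(k/\log k+w)$ integers $r\le k/2$ have $m(p,r)>0$ for some $p$. A large prime divides at most $D$ of the values $F(r)$, so (3) follows. ∎

## 3. Proof of Theorem 4

Here $f$ is fixed and possibly reducible, and constants may depend on it.

Suppose first that $f$ has an irreducible factor of degree at least $2$, and replace $f$ by that factor. Let $\nu(p)$ count its distinct roots modulo $p$. The prime ideal theorem gives
$$\prod_{p\le x}\Big(1-\frac{\nu(p)}p\Big)\ll\frac1{\log x},\qquad \sum_{p\le x}\frac{\rho(p)\log p}p=\kappa\log x+O(1).$$

By averaging, we can choose $n$ modulo the primes $p\le\sqrt k$ so that they hit all but $O(k/\log k)$ positions. Each position hit shares its prime with at least $\sqrt k-2$ others.

Since $\beta\ge1/2-o(1)$, (3) gives a linked set $R\subset[1,k/2]$ with $|R|\gg k$. Allot to the remaining positions disjoint subsets of $R$, each of size $\gg\log k$. For each $r$ allotted to $i$, let its prime hit $i$ and one of $i\pm r$. Different values of $r$ give different partners, as required.

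Otherwise $f$ has two distinct rational roots, hence at least two roots modulo every sufficiently large prime. The primes up to $\sqrt k$ can then hit all but $O(k/\log^2k)$ positions. For a large constant $C$, hit each remaining position with its own prime from $(\sqrt k,Ck/\log k]$. Each of these primes hits $\gg\log k$ positions. ∎

## 4. Polynomials of large height

The factor $D$ is lost in (3) because a prime may divide several values of $F$. We show that this loss is negligible when $L/\log k$ is large. Write $\|\Phi\|$ for the sum of the absolute values of the coefficients of $\Phi$.

**Lemma 7.** *Let $\mathcal X\subset[k]^2$ with $|\mathcal X|\le k$. Suppose $\Theta\in\mathbb C^2$ lies on no rational line meeting $\mathcal X$. For each integer $t\ge1$ there is $\Phi\in\mathbb Z[X,Y]$ vanishing on $\mathcal X$ but not at $\Theta$, with*
$$\deg\Phi\le 2k/t+O_t(k^{2/3}),\qquad\log\|\Phi\|\ll_t k\log k.$$

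*Proof.* Suppose $\mathcal X$ lies on no curve of degree at most $t$. Then some $\binom{t+2}2$ of its points give a nonsingular evaluation matrix for the monomials of degree at most $t$. The corresponding Lagrange interpolation polynomials sum to $1$, so one of them is nonzero at $\Theta$.

Multiply that polynomial by the determinant of the matrix. The result has integer coefficients of size $k^{O_t(1)}$ and vanishes at $\binom{t+2}2-1\ge t^2/2$ points of $\mathcal X$. Remove those points and repeat. After at most $2k/t^2$ steps, the remaining points lie on a curve of degree at most $t$.

By Bombieri and Pila [2], an absolutely irreducible plane curve over $\mathbb Q$ of degree $e\ge2$ has $O_{e,\varepsilon}(k^{1/e+\varepsilon})$ points in $[k]^2$, uniformly in its coefficients. A component not defined over $\mathbb Q$ has $O_t(1)$ rational points, by Bézout's theorem. So the remaining points are covered by $O_t(k^{2/3})$ lines, each either joining two points of $\mathcal X$ or passing vertically through one. These lines miss $\Theta$ and have integer equations with coefficients $O(k^2)$.

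Take $\Phi$ to be the product of all the polynomials obtained, including the equations of these lines. ∎

**Proposition 8.** *For each $d\ge2$ there is $\Lambda=\Lambda(d)$ such that $k$ is good whenever $k\ge\Lambda w$ and $L\ge\Lambda\log k$.*

*Proof.* Put $\varepsilon=1/100$. We first show that, if $\Lambda$ is large, every set $\mathcal N$ of at most $k$ large primes satisfies
$$\sum_{p\in\mathcal N}\sum_{r\in[k]}m(p,r)\le|\mathcal N|+\varepsilon k.\tag{4}$$

For $p\in\mathcal N$, let $e_{p,j}$ be the maximum of $v_p(r-\theta_j)$ on $[k]$, attained at $r_{p,j}$. Every other $r$ gives valuation zero, so $\sum_r v_p(F(r))=\sum_je_{p,j}$. Choose an index $i(p)$ maximising $e_{p,i}$. Since $e_{p,i(p)}\log p\le L$, these maximal terms contribute at most $|\mathcal N|$ to (4).

For the other terms, fix $i\ne j$. By Lemma 5(iii), Lemma 7 applies to
$$\Theta=(\theta_i,\theta_j),\qquad\mathcal X=\{(r_{p,i},r_{p,j}):p\in\mathcal N,\ i(p)=i\}.$$
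The number $\xi=b^{\deg\Phi}\Phi(\Theta)$ is a nonzero algebraic integer of degree at most $d!$. Its conjugates have modulus at most $\|\Phi\|e^{L\deg\Phi}$. When $i(p)=i$, the vanishing of $\Phi(r_{p,i},r_{p,j})$ gives
$$v_p(\xi)\ge\min(e_{p,i},e_{p,j})=e_{p,j}.$$
Taking the norm of $\xi$, we obtain
$$\frac1L\sum_{i(p)=i}e_{p,j}\log p\le d!\Big(\deg\Phi+\frac{\log\|\Phi\|}L\Big)\le d!\,k\Big(\frac2t+O_t(\Lambda^{-1/3})\Big).$$
Sum over $i\ne j$, and choose first $t$ and then $\Lambda$ large. This proves (4).

We have $\beta\ge1-O(1/\Lambda)$. So for large $\Lambda$, (2) shows that the total mass on $[k]$ is at least $(1-\varepsilon)k$. Every $A\subset[k]$ therefore carries mass at least $|A|-\varepsilon k$.

Join $r$ to $p$ when $m(p,r)>0$. Either $A$ has more than $k$ neighbours, or (4) applies to its neighbours. In both cases it has at least $|A|-2\varepsilon k$ neighbours. The deficiency form of Hall's theorem now gives a linked set $R$ with $|R|\ge0.98k$.

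The *nested pairs*
$$\Big\{\frac{k+1-r}2,\ \frac{k+1+r}2\Big\},\qquad 1\le r<k,\quad r\equiv k-1\pmod 2,$$
partition $[k]$, apart from the middle position when $k$ is odd. Cover those with $r\in R$. At most $0.04k+1$ positions remain. There are at least $0.23k-1$ elements of $R\cap[1,k/2]$ of the other parity, enough to cover these positions one at a time. ∎

## 5. Proofs of Theorems 2(a) and 1(b)

From now on we prove uniform statements by considering sequences of pairs $(f,k)$, with $d$ fixed and $k\to\infty$. Limits and $o(\cdot)$ refer to the sequence, and we pass to subsequences freely.

Suppose that $d\ge2$, that $L\ll\log k$, and that
$$\sum_{p\le x}\frac{\rho(p)\log p}p=\kappa\log x+o(\log k)\quad\text{uniformly for }2\le x\le k.\tag{5}$$
Then
$$\beta=1-\frac{\kappa\log k}{L}+o(1)\ge\frac12-o(1).\tag{6}$$

Fix $\eta\in(0,1)$ and suppose also that $w=o(k^\eta)$. Partial summation gives
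$$\sum_{k^\eta<p\le k/2}\frac{\rho(p)}p=\kappa\log(1/\eta)+o(1).$$
Only $O(w+\log k)$ primes divide $a\operatorname{disc}F$, and $\rho(p)\le D$. Hence (1) implies
$$\prod_{p\in\mathcal P,\ k^\eta<p\le k/2}\Big(1-\frac1p\Big)\le\eta^{1/D}+o(1).\tag{7}$$

Take $\eta=(5d^2)^{-d^2}$. By averaging, the primes in (7) can cover all but $(1/(5D)+o(1))k$ positions. By (3) and (6), large primes can cover any $(1/(4D)-o(1))k$ positions. We have proved:

**Lemma 9.** *If $d\ge 2$, $L\ll\log k$, $w=k^{o(1)}$ and (5) holds, then $k$ is eventually good.*

The next lemma is the only place where (Z) enters.

**Lemma 10.** *If (Z) holds, then $L\ll\log k$ implies (5).*

*Proof.* We may assume $\delta\le1/2$. The algebraic integer $b\theta$ generates $K$, and its conjugates have modulus at most $e^L$. So the discriminant $d_K$ of $K$ satisfies $\log|d_K|\ll\log k$.

There are $O(\log(|d_K|(|u|+3)))$ nontrivial zeros of $\zeta_K$ with ordinate in $[u,u+1]$. By (Z) and the functional equation, their real parts lie in $[\delta,1-\delta]$. The explicit formula truncated at height $x$ (see [10, Chapter 5]) therefore gives
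$$\sum_{N\mathfrak p^j\le x}\log N\mathfrak p=x+O(x^{1-\delta}\log^2k)\qquad(2\le x\le k).$$

For $p\nmid b\operatorname{disc}F$, the number $\rho(p)$ is $\kappa$ times the number of prime ideals of norm $p$. The excluded primes contribute $O(\log k)$ to the prime sums, and terms of composite norm contribute $O(\sqrt x)$. Hence
$$\sum_{p\le x}\rho(p)\log p=\kappa x+O(x^{1-\delta}\log^2k).$$
Use partial summation above $(\log k)^{2/\delta}$, and $\rho(p)\le D$ below it. This gives (5) with error $O(\log\log k)$. ∎

*Proof of Theorem 2(a).* If the claim fails, there is a sequence with $f$ irreducible, $d\ge2$, $w=k^{o(1)}$ and $k$ not good. Proposition 8 forces $L<\Lambda\log k$ eventually. Lemmas 9 and 10 then give a contradiction. ∎

*Proof of Theorem 1(b).* The linear case follows from part (a), proved in Section 7. Fix $d\ge2$ and $w$, and suppose $g_f\to\infty$ along a sequence.

Eventually $k_1=\lceil\Lambda w\rceil$ is not good. By Proposition 8, the coefficients of $F$ then have modulus at most $k_1^\Lambda$. So we may assume that $F$ is fixed. Now take $k=g_f-1$. We have $L\ll\log k$, and (5) holds by the prime ideal theorem for the fixed field $K$. This contradicts Lemma 9. ∎

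## 6. Efficient covering for quadratics and cubics

We use Pippenger's theorem (see [1, Theorem 4.7.1]) in the following form. Consider a sequence of $3$-uniform hypergraphs on $v\to\infty$ vertices, and numbers $E\to\infty$ with $E\le v$. Suppose that all degrees are $O(E)$, all but $o(v)$ degrees are $(1+o(1))E$, and any two vertices lie in $O(1)$ common edges. Then there is a matching covering all but $o(v)$ vertices.

**Proposition 11.** *Consider a sequence with $d\in\{2,3\}$, $\kappa$ fixed and $w=o(k)$. Let $\mathcal Q\subset\mathcal P\cap(\log^2k,k/2]$, and suppose*
$$\frac{\log k}L\to\ell>0,\qquad\beta\to\beta_0,\qquad\prod_{p\in\mathcal Q}\Big(1-\frac1p\Big)\to\sigma.$$
*Put $\mu=1$ if $d=2$, and $\mu=1+1/\kappa-2\ell$ if $d=3$. If $\mu\sigma<2\beta_0$, then $k$ is eventually good.*

*Proof.* **Step 1: the mass of a prime.** We show that, apart from a set of primes of total mass $o(k)$, we have uniformly
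$$\sum_r m(p,r)\le\mu+o(1).\tag{8}$$

If $d=2$, then $F=b(X^2-\theta^2)$. A large prime dividing $F(r)$ and $F(r')$ divides $(r-r')(r+r')$, so $r=r'$. This gives (8).

If $d=3$, let $x_1,x_2,x_3$ be the cyclic differences of the roots of $f$, so that $x_1+x_2+x_3=0$. The Galois group contains a $3$-cycle. By Lemma 5(i), the roots of $F$ are therefore the six distinct numbers $\pm x_j$. Thus
$$F=b\big(X^2(X^2-Q)^2-(x_1x_2x_3)^2\big),\qquad Q=x_i^2+x_ix_j+x_j^2\quad(i\ne j).$$
The number $Q$ is rational. Its denominator $q$ satisfies $q^2\mid b$, because $bQ^2$ is a coefficient of $F$. Put $H=\max|x_j|$. The second largest $|x_j|$ is at least $H/2$, so
$$e^{L/2}\gg qk(k+H)^2.\tag{9}$$

For a large prime $p$, let $e_j$ be the maximum of $v_p(s-x_j)$ over integers $1\le|s|\le k$, attained at $s_j$. Since $p>2k$, we have $\sum_r v_p(F(r))=e_1+e_2+e_3$. Relabel so that $e_1\ge e_2\ge e_3$.

The irreducible factor of $F$ vanishing at $x_1$ has modulus at most $e^{L/\kappa}$ at $s_1$. Indeed, when $\kappa=2$ the two factors are interchanged, up to sign, by $X\mapsto-X$. Hence $e_1\log p\le L/\kappa$.

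Next, the integer $q(Q-s_1^2-s_1s_2-s_2^2)$ has valuation at least $e_2$ at $p$. By (9) it is $O(e^{L/2}/k)$. If it is nonzero, then
$$e_3\log p\le e_2\log p\le L/2-\log k+O(1),$$
and (8) follows.

If it is zero, then $Q$ is a positive integer at most $3k^2$. By the divisor bound, $Q$ has at most $k^{o(1)}$ representations as $s_1^2+s_1s_2+s_2^2$. Each $F(s_1)$ has $O(\log k)$ prime factors. So there are at most $k^{o(1)}$ such primes of positive mass, and each has mass at most $3$. Discard them.

**Step 2: a well-distributed linked set.** Put $\gamma=\beta_0/\mu$, so that $\gamma>\sigma/2$. Note that $\mu\ge1$, since $\ell\le 1/D$. Dividing the masses by $\mu+o(1)$ gives weights whose sum at each $p$ and at each $r$ is at most $1$.

Partition $[k]$ into $N$ intervals of length $k/N+O(1)$, where $N\le\sqrt k$ tends to infinity slowly enough. By (2), each interval has weight at least $(\gamma-o(1))k/N$.

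Consider the network
$$\text{source}\to\text{primes}\to\text{differences}\to\text{intervals}\to\text{sink}.$$
Here $p$ is joined to $r$ when their weight is positive, and $r$ is joined to its interval. The arc from an interval to the sink has as capacity the integer part of that interval's weight. All other capacities are $1$. Scaling the weights down gives a flow saturating the final arcs, so some integral flow saturates them too.

This yields a linked set $R$ with at least $(\gamma-o(1))k/N$ elements in each interval. Select $\lfloor\sigma k/(2N)\rfloor$ of them from each interval to form $R_1$. Then
$$|R_1\cap J|=\sigma|J|/2+O(k/N)\tag{10}$$
for every interval $J\subset[k]$. Moreover, $R\setminus R_1$ has $\gg k$ elements in $[1,k/2]$. It therefore suffices to cover all but $o(k)$ positions using $\mathcal Q$ and $R_1$.

**Step 3: pairing the uncovered positions.** Let each $p\in\mathcal Q$ cover an independent, uniformly random residue class. Let $U$ be the set of positions left. Any $j\le4$ distinct positions are distinct modulo all but $O(\log k)$ primes, and every $p\in\mathcal Q$ exceeds $\log^2k$. So, uniformly in the positions,
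$$\Pr(\text{all $j$ positions lie in }U)=\sigma^j+o(1).\tag{11}$$
If $\sigma=0$, some outcome has $|U|=o(k)$ and we are done. Suppose $\sigma>0$, and put $h=k/\sqrt N$.

Call a pair $\{i,i+r\}\subset[k]$ a *candidate* if $r\in R_1$ and $|2i+r-k|\le h$. Candidates have the following properties.

* Each $r\in R_1$ with $r\le k-2h$ is the difference of $h+O(1)$ candidates, each meeting at most two of the others.
* Each position $i$ at distance at least $2h$ from $0$, $k/2$ and $k$ lies in one candidate for each $r\in R_1$ within $h$ of $|k-2i|$, and in no others. By (10), this gives $(\sigma+o(1))h$ candidates.
* Every position and every difference occurs in $O(h)$ candidates.

Form a hypergraph on the disjoint union of $R_1$ and $U$, with an edge $\{r,i,i+r\}$ for each candidate contained in $U$. All degrees are $O(h)$, and two vertices lie in at most two common edges.

For a difference as in the first property, count its candidates contained in $U$. For a position as in the second, count its candidate partners in $U$. By (11), each count has mean $(\sigma^2+o(1))h$ and variance $o(h^2)$. Chebyshev's and Markov's inequalities give an outcome in which all but $o(k)$ vertices have degree $(\sigma^2+o(1))h$.

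There are $\asymp k$ vertices, so Pippenger's theorem gives a matching covering all but $o(k)$ of them. Its edges use distinct elements of $R_1$, and the primes assigned to these cover the corresponding pairs. ∎

*Proof of Theorem 2(b).* If the claim fails, there is a sequence with $k$ not good and $w=o(k^\eta)$, where $\eta=1/(1+\varepsilon)$. By Proposition 8, $L<\Lambda\log k$ eventually. Lemma 10 therefore gives (6) and (7).

Take $\mathcal Q=\mathcal P\cap(k^\eta,k/2]$, and pass to a subsequence on which $\kappa$ is fixed and the limits in Proposition 11 exist. Then $\ell>0$, $\sigma<1$ and $\beta_0=1-\kappa\ell$. In each case $\mu\le2\beta_0$:

* If $d=2$, then $\kappa=1$ and $\ell\le1/2$, so $\mu=1\le2-2\ell$.
* If $d=3$ and $\kappa=1$, then $\mu=2-2\ell$.
* If $d=3$ and $\kappa=2$, then $\ell\le1/6$, so $\mu=3/2-2\ell\le2-4\ell$.

Proposition 11 gives a contradiction. ∎

## 7. Proof of Theorem 1(a)

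Here we assume nothing about the distribution of $\mathcal P$. The point is that a shortage of small primes in $\mathcal P$ forces a supply of large linking primes.

Suppose the theorem fails. Then there is a sequence with $d\le3$, $k$ not good, and $\log k/(\log w\log\log w)\to\infty$. Putting $y=(w\log k)^2$, we have
$$\log y\,\log\log k=o(\log k).\tag{12}$$
For $d\ge2$, Proposition 8 gives $L<\Lambda\log k$ eventually. Define
$$T=\sum_{\substack{y<p\le k\\ p\notin\mathcal P}}\frac{\log p}p,\qquad V=T+\log y.$$

Any set of $O(w+\log k)$ primes contributes $o(1)$ to $T$. So $T=o(1)$ if $d=1$. If $d\ge2$, then (1) gives
$$\sum_{p\le k}\frac{\rho(p)\log p}p\le D(\log k-T+O(1)).$$
Since $L\ge D\log k$, it follows that
$$\beta\ge\frac{T-O(1)}{\log k}.\tag{13}$$

Let $\mathcal B$ consist of the primes $p\le k$ with $p\le y$ or $p\notin\mathcal P$. Then $\sum_{p\in\mathcal B}(\log p)/p=V+O(1)$, so
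$$\sum_{p\in\mathcal B}\frac1p\le\sum_{p\le e^V}\frac1p\Big(1-\frac{\log p}V\Big)+1+o(1)=\sum_{p\le e^V}\frac1p+o(1).$$
By Mertens' theorem,
$$\prod_{p\in\mathcal P,\ y<p\le z}\Big(1-\frac1p\Big)\le(1+o(1))\frac V{\log z}\qquad(y\le z\le k).\tag{14}$$
Pass to a subsequence on which $T/\log k\to\tau$.

**Case 1: $\tau>0$.** Then $d\ge2$. Take $\mathcal Q=\mathcal P\cap(y,k/2]$ in Proposition 11. On a subsequence, (13) and (14) give $\beta_0\ge\tau\ge\sigma$. Since $\ell\ge1/\Lambda$, we have $\mu<2$. Thus $\mu\sigma<2\beta_0$, and $k$ is eventually good, a contradiction.

**Case 2: $\tau=0$.** We may assume that $T$ either tends to infinity or is bounded. Constants in this case may depend on the sequence.

First we reserve $\gg k(T+1)/\log k$ primes exceeding $k/B$, for a constant $B\ge2$, each able to cover any one position.

* If $T\to\infty$, use (3) and (13), with $B=2$.
* If $T$ is bounded, choose $B$ so large that the sum of $(\log p)/p$ over $\mathcal P\cap(k/B,k/2]$ is at least $1$. This set then has at least $k/(B\log k)$ elements.

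Let $A\ge1$ be a constant to be chosen. Put $z=e^{AV}$ and $u=\log k/\log z$, so that $u\to\infty$. Let each $p\in\mathcal P\cap(z,k/B]$ cover its own multiples.

Only $O(k/\log k)$ positions are at most $k^{3/4}$ or have a prime factor exceeding $k/B$. Every other uncovered position is $i=i_1i_2$, where $i_1$ is the part of $i$ composed of primes at most $z$, and $i_2$ is the part composed of primes above $z$ and outside $\mathcal P$. Either $i_1>k^{1/2}$ or $i_2>k^{1/4}$. Now
$$\sum_{i\le k}\log i_2\le2kT,$$
and, writing $c=1/\log z$,
$$\sum_{i\le k}i_1^{\,c}\le k\prod_{p\le z}\Big(1+\sum_{j\ge1}\frac{p^{jc}-p^{(j-1)c}}{p^j}\Big)=k\prod_{p\le z}\Big(1+O\Big(\frac{\log p}{p\log z}\Big)\Big)\ll k.$$
So the number of uncovered positions is $O\big(k(T+1)/\log k+ke^{-u/2}\big)$, with a constant independent of $A$.

We claim that eventually $e^{-u/2}\le(T+1)/\log k$. If $T\le\log y$, this follows from $u\ge\log k/(2A\log y)$ and (12). If $T>\log y$, it follows from $T/\log k\ge1/(2Au)$ and $u\to\infty$.

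By (14) and averaging, the primes in $\mathcal P\cap(y,z]$ can cover all but a proportion $(1+o(1))/A$ of the uncovered positions. For $A$ large enough, the reserved primes cover the rest. So $k$ is eventually good, a contradiction. ∎

## 8. Proof of Theorem 3

(a) Let $P(X)=X^d-2$, and put
$$N=\prod_{r=1}^M\big|\operatorname{Res}(P(X),P(X+r))\big|,\qquad f(X)=(NX+1)^d-2N^d.$$
The resultants are nonzero, since $P(X)$ and $P(X+r)$ are distinct monic irreducible polynomials. Thus $f=N^dP(X+1/N)$ is irreducible over $\mathbb Q$. It is primitive, since its leading coefficient is $N^d$ and $f\equiv1\pmod N$. Also $\log N\ll M\log M$, so
$$\omega(N)\le M+\frac{\log N}{\log M}\ll M.$$

Suppose $p$ divides $f(n)$ and $f(n+r)$, where $1\le r\le M$. Then $p\nmid N$, and $n+N^{-1}$ is a common root of $P(X)$ and $P(X+r)$ modulo $p$. This forces $p\mid N$, a contradiction. So any $M+1$ consecutive values of $f$ are pairwise coprime, and $g_f>M$.

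(b) Write $f=aX^2+a_1X+a_0$, with discriminant $\Delta$; here $f$ may be reducible. By Theorem 1(a), $G_f\le k_0$ for some $k_0=k_0(a)$. Let $\Sigma$ be the set of primes that are at most $2k_0$ or divide $a$.

By Pólya's theorem [12], the gaps between positive integers composed of primes from a fixed finite set tend to infinity. So if $|\Delta|$ is large, the number $a^2r^2-\Delta$ has a prime factor $p_r\notin\Sigma$ for every $r\in[k_0]$, with at most one exception $r_0$. The $p_r$ are distinct, because they do not divide $a^2(r^2-r'^2)$ for distinct $r,r'\in[k_0]$. Each $p_r$ links $r$, since the roots of $f$ modulo $p_r$ are $(-a_1\pm ar)/(2a)$.

Let $6\le k\le k_0$, and cover the available nested pairs. At most the middle position and the pair with difference $r_0$ remain.

* If $k\ge8$ is even, use the differences $2$ and $4$.
* If $k\ge7$ is odd, the differences $1$ and $3$ cover any two positions. Suppose three remain. If $r_0=2$, the difference $1$ covers two of them at once. If $r_0\ge4$, the leftmost is at most $(k-3)/2\le k-5$, and the difference $5$ covers it.
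* If $k=6$, only odd $r_0$ needs attention. For $r_0=3$, use $\{1,6\},\{3,4\},\{2,6\},\{3,5\}$. For $r_0\in\{1,5\}$, use $\{1,5\},\{2,4\},\{3,6\}$.

Hence $G_f\le6$. ∎

## References

1. N. Alon and J. Spencer, *The Probabilistic Method*, 3rd ed., Wiley, 2008.
2. E. Bombieri and J. Pila, The number of integral points on arcs and ovals, *Duke Math. J.* 59 (1989), 337–357.
3. Cureton and Thorner, *Report: A quasi-Riemann hypothesis for Dedekind zeta functions*, Axiom Math preprint, hexagon:2610.00200v2, 2026.
4. R. Evans, On $N$ consecutive integers in an arithmetic progression, *Acta Sci. Math. (Szeged)* 33 (1972), 295–296.
5. K. Ford and M. R. Gabdullin, Long strings of consecutive composite values of polynomials, arXiv:2310.20449.
6. K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, Long gaps between primes, *J. Amer. Math. Soc.* 31 (2018), 65–105.
7. K. Ford, S. Konyagin, J. Maynard, C. Pomerance and T. Tao, Long gaps in sieved sets, *J. Eur. Math. Soc.* 23 (2021), 667–700; corrigendum, 25 (2023).
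8. L. Hajdu and N. Saradha, On a problem of Pillai and its generalizations, *Acta Arith.* 144 (2010), 323–347.
9. J. Harrington and L. Jones, Extending a theorem of Pillai to quadratic sequences, *Integers* 15A (2015), A7.
10. H. Iwaniec and E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.
11. OpenAI, *The quasi-Riemann hypothesis: a zero-free half-plane* $\Re s>7/8$, preprint, 2026.
12. G. Pólya, Zur arithmetischen Untersuchung der Polynome, *Math. Z.* 1 (1918), 143–148.
13. A. Radomskii, Long intervals of consecutive composite values of polynomials, arXiv:2610.10762.
14. C. Sanna and M. Szikszai, A coprimality condition on consecutive values of polynomials, *Bull. Lond. Math. Soc.* 49 (2017), 908–915.
15. C. J. Smyth, Additive and multiplicative relations connecting conjugate algebraic numbers, *J. Number Theory* 23 (1986), 243–254.
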